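\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\renewcommand{\div}{\operatorname{div}}

\title[Isomorphisms of special Gizatullin surfaces]
{A short proof of the isomorphism theorem for special Gizatullin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14R05, 14R20, 14J50}
\keywords{$\C^*$-action, $\A^1$-fibration, affine surface}

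\begin{document}

\begin{abstract}
Flenner, Kaliman and Zaidenberg classified the smooth affine surfaces with
more than one $\C^*$-action. The core of their work is an isomorphism
theorem for special Gizatullin surfaces. We give a short elementary proof of
both of its directions. A special surface is a Danielewski surface with two
lines added, and each line is encoded by a polynomial in one variable. Five
triangular substitutions and Lagrange inversion put the two polynomials into
normal form. A degree estimate shows that the remaining data are invariants.
We also correct the accompanying list of smooth $\C^*$-surfaces with more
than two conjugacy classes of $\A^1$-fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Normal affine $\C^*$-surfaces are described by $\Q$-divisors on curves
\cite{FlZa1}, but different divisors can define the same abstract surface.
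Flenner, Kaliman and Zaidenberg \cite{FKZ} determined when this happens for
smooth surfaces. We give a new proof of their classification.

All $\C^*$-actions are effective. Two actions on $V$ are {\em equivalent} if
one is conjugate in $\Aut(V)$ to the other or to its inverse. Two
$\A^1$-fibrations $V\to\A^1$ are {\em conjugate} if they differ by
automorphisms of $V$ and of $\A^1$.

\begin{thm}\label{class}
A smooth affine $\C^*$-surface $V$ has non-equivalent $\C^*$-actions exactly
in the following cases:
\begin{enumerate}[\rm(1)]
\item $V$ is one of the toric surfaces $\A^2$ and $\A^1\times\C^*$;
\item $V$ is a Danilov-Gizatullin surface of index $n\ge4$;
\item $V$ is special of type I or II.
\end{enumerate}
It has more than two conjugacy classes of $\A^1$-fibrations $V\to\A^1$
exactly in the cases {\rm(2)}, {\rm(3)} and
\begin{enumerate}
\item[\rm(4)] $V$ is a non-toric Gizatullin surface, and the action has a
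fixed point with weights $m$ and $-l$, where $m,l\ge2$.
\end{enumerate}
\end{thm}

\begin{sit}
We recall the terminology. A {\em Danilov-Gizatullin surface} of index $n$
is obtained by removing an ample section of self-intersection $n$ from a
Hirzebruch surface. An affine surface $V$ is {\em Gizatullin} if
$V=X\setminus D$, where $X$ is projective and $D=C_0+\dots+C_n$ is a chain
of smooth rational curves. In a {\em standard} completion of a smooth $V$
one has $C_i^2\le-2$ for $i\ge2$, and $X$ arises from $\PP^1\times\PP^1$,
with
\[
C_0=\{\infty\}\times\PP^1,\qquad C_1=\PP^1\times\{\infty\},\qquad
C_2=\{0\}\times\PP^1,
\]
by blowups over $C_2\setminus C_1$. The exceptional curves outside $D$ are
the {\em feathers}. A curve is {\em born on} $C_i$ if it is created by
blowing up a point of $C_i$.
\end{sit}

\begin{defi}[{\cite[1.0.4]{FKZ}}]\label{special}
A smooth Gizatullin surface is {\em special} if it has a standard completion
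with $n\ge3$ such that each $C_{i+1}$, $i\ge2$, is born on
$C_i\setminus C_{i-1}$, and there are $r+2$ feathers: one born on $C_2$, one
on $C_n$, and $r\ge0$ more on a single $C_t$, $2\le t\le n$. It is of {\em
type II} if $r\ge2$ and $2<t<n$, and of {\em type I} in the other cases with
$r\ge1$.
\end{defi}

\begin{thm}\label{families}
The equivalence classes of $\C^*$-actions on a special surface form a
one-parameter family for type I and a two-parameter family for type II. The
conjugacy classes of $\A^1$-fibrations over $\A^1$ contain a family with the
same number of parameters.
\end{thm}

\begin{sit}
For $\Q$-divisors $D_\pm$ on $\A^1=\Spec\C[z]$ with $D_++D_-\le0$, let
$\C[z][D_+,D_-]$ be the graded subring of $\C(z)[x^{\pm1}]$ whose piece of
degree $\pm k$, $k\ge0$, is $H^0(\A^1,\cO(\lfloor kD_\pm\rfloor))x^{\pm k}$.
We consider the pairs
\begin{equation}\label{dpd}
(D_+,D_-)=\Bigl(-\frac1a[p_+],\ -\frac1b[p_-]-\sum_{i=1}^r[p_i]\Bigr),
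\end{equation}
where $a,b\ge1$ are integers, $n=a+b\ge3$, and the points
$p_+,p_-,p_1,\dots,p_r$ are distinct. Both theorems above are consequences
of the following main theorem.
\end{sit}

\begin{thm}\label{main}
\begin{enumerate}[\rm(a)]
\item Up to isomorphism, the special surfaces are the surfaces
$\Spec\C[z][D_+,D_-]$ with $(D_+,D_-)$ as in \eqref{dpd}. The numbers $n,r$
are those of Definition \ref{special}, and $\{a,b\}=\{t-1,n-t+1\}$.
\item Let $V,V'$ be given by two such pairs. If $r\ge1$, then $V\cong V'$ if
and only if $\{a,b\}=\{a',b'\}$ and an automorphism of $\A^1$ takes
$\lfloor-D_+-D_-\rfloor$ to $\lfloor-D'_+-D'_-\rfloor$. If $r=0$, then
$V\cong V'$ if and only if $r'=0$ and $n=n'$.
\item Every $\C^*$-action on a special surface is given by a pair
\eqref{dpd}.
\end{enumerate}
\end{thm}

\begin{rem}
These are Theorems 1.0.1, 1.0.5, 1.0.7(a),(c) and 6.2.1 and Corollary 6.1.4
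of \cite{FKZ}, with three corrections.\footnote{All references to
\cite{FKZ} are to the arXiv version.} The toric surface $(\C^*)^2$ is
omitted from (1), because its $\C^*$-actions are conjugate under
$\mathrm{GL}_2(\Z)$. In Theorem \ref{main}(b) the case $r=0$ is stated
separately, because $\{a,b\}$ is then not an invariant. Finally, class (4)
is missing in \cite{FKZ}, and the assertion on $\A^1$-fibrations is false
without it; see Proposition \ref{three}.
\end{rem}

\begin{sit}
For $r=0$, Theorem \ref{main}(b) is due to Danilov and Gizatullin
\cite{DaGi}; other proofs are in \cite{CNR,FKZ2}. For $r\ge1$ the only
earlier proof known to us is that of \cite{FKZ}. There, necessity rests on
the factorization of birational maps between completions and on a matching
principle for feathers. Sufficiency rests on a descent that alternates
between a completion and its reversion, and follows the blowup centers to
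second order through all the charts.

From \cite{FKZ} we take the blowup coordinates, the shifts and backward
shifts, and the plan of reducing to the so-called $(-1)$-type. Our proof
differs in three respects. First, we keep only three charts, in which the
surface is given by two polynomials and reversion exchanges them.
Completions occur only when we translate Definition \ref{special}. Second,
the descent is replaced by one limit, which Lagrange inversion evaluates
(Lemma \ref{move}). Third, necessity follows from a direct degree reduction
(Theorem \ref{fib}). That theorem is an algebraic counterpart of the
factorization theorems of \cite{DaGi,BD}, which we do not use. Its proof
follows the pattern of Rentschler's theorem \cite{Re}, and its estimate is
modelled on the Shestakov-Umirbaev inequality \cite{SU} as treated by Kuroda
\cite{Ku} and V\'en\'ereau \cite{Ve}.

No result of \cite{FKZ} is used. Parts (a) and (b) of Theorem \ref{main}
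need only standard facts. For the other statements we quote, as \cite{FKZ}
does, earlier theorems on $\C^*$-surfaces; they are listed in \ref{known}.
\end{sit}

Section 2 introduces frames and their shifts. In Section 3 we show that
every $\A^1$-fibration comes from a frame. Section 4 treats frames of
$(-1)$-type, and Section 5 shows how to reach one. The three theorems are
deduced in Section 6.

\section{Preliminaries}

We identify a prime divisor with its valuation on the function field. A
normal affine surface is determined by its set of prime divisors. We often
use the following fact: if a birational map of smooth surfaces sends a curve
$E$ dominantly to a curve $E'$, then $E=E'$ as valuations. The word {\em
general} means outside a finite set.

\subsection{Frames}

\begin{defi}\label{frame}
Let $a,b\ge1$ and $n=a+b$, and let $q(z)=\prod_{i=1}^r(z-p_i)$ have simple
roots. Let $V$ be a smooth affine surface with function field $K=\C(x,z)$,
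and let $f,g\in\C[T]$ satisfy $\deg f<a$ and $\deg g<b$. Define
$y,\xi,\eta,u,v\in K$ by
\begin{equation}\label{rel}
xy=q(z),\qquad \xi=\frac1x,\qquad \eta=\frac1y,\qquad
z=f(\xi)+\xi^au=g(\eta)+\eta^bv,
\end{equation}
and put
\[
S=\Spec\C[x,y,z],\qquad P_+=\Spec\C[\xi,u],\qquad P_-=\Spec\C[\eta,v].
\]
We call $(x,z,f,g)$ a {\em frame of type} $(a,b,q)$ on $V$ if the prime
divisors of $V$ are those of the Danielewski surface $S$ together with the
two lines
\[
L_+=\{\xi=0\}\subseteq P_+,\qquad L_-=\{\eta=0\}\subseteq P_-.
\]
The {\em configuration} $\Gamma\subseteq\A^1$ of the frame consists of the
roots of $q$, the constant $f$ if $a=1$, and the constant $g$ if $b=1$.
\end{defi}

\begin{sit}\label{basic}
The data $a,b,q,f,g$ determine $V$ up to isomorphism. The {\em dual} frame
$(y,z,g,f)$ has type $(b,a,q)$, so every statement about frames has a dual.

Let $F_i=\{x=0,\,z=p_i\}\subseteq S$. Since
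$P_+\setminus L_+=S\setminus\bigcup F_i$, the prime divisors of $V$ are
\begin{equation}\label{list}
\text{those of $P_+$, together with }F_1,\dots,F_r\text{ and }L_-.
\end{equation}
The function $z$ is regular on $V$. Both $x=\eta q(z)$ and $u\in x\C[x,z]$
vanish along $F_1,\dots,F_r,L_-$. Hence $u$ is regular on $V$, and
$\cO(V)[1/u]=\C[u^{\pm1},\xi]$. Thus $u:V\to\A^1$ is a surjective
$\A^1$-fibration. Its only reducible fiber is $u^{-1}(0)$, with components
$F_0=\{u=0\}\subseteq P_+$ and $F_1,\dots,F_r,L_-$.
\end{sit}

\begin{lem}\label{affine}
If $g$ is a constant $p$, then $q(p)\ne0$ and $f\ne g$.
\end{lem}

\begin{proof}
Suppose that $q(p)=0$. On the curve $\{x=0,\,z=p\}\subseteq S$ we have
$v=0$, so every element of $\cO(V)$ restricts both to a polynomial in $y$
and to a polynomial in $\eta=1/y$. Suppose next that $q(p)\ne0$ and $f=p$.
On the curve $\{z=p\}\subseteq S$ we have $u=v=0$, so every element of
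$\cO(V)$ restricts both to a polynomial in $\xi$ and to a polynomial in
$\eta=1/(q(p)\xi)$. In either case all regular functions are constant on a
curve in the affine surface $V$, which is impossible.
\end{proof}

\subsection{Frames on special surfaces}

\begin{lem}\label{dpdframe}
The surface given by \eqref{dpd} has the frame $(x,z,p_+,p_-)$ of type
$(a,b,q)$. Its configuration is $\lfloor-D_+-D_-\rfloor$.
\end{lem}

\begin{proof}
The coordinate ring is spanned over $\C[z]$ by the elements
$(z-p_+)^{\lceil k/a\rceil}x^k$ and $(z-p_-)^{\lceil k/b\rceil}y^k$, where
$k\ge0$. The ring $\C[\xi,u]$ is spanned by the former elements and the
$x^{-k}$. So the surface agrees with $P_+$ where $(z-p_-)q\ne0$, dually with
$P_-$ where $(z-p_+)q\ne0$, and with $S$ where $z\ne p_\pm$. The assertions
follow.
\end{proof}

\begin{lem}\label{specframe}
A special surface has a frame of type $(t-1,n-t+1,q)$ with $\deg q=r$.
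Conversely, the surfaces given by \eqref{dpd} are special, with $t=a+1$.
\end{lem}

\begin{proof}
Put $a=t-1$ and $b=n-t+1$. No feather is born at a node of the chain, since
$D$ is connected. Feathers born on the same $C_i$ are born at distinct
points, since otherwise one of them would miss $D$. As blowups at distinct
points commute, we may build $X$ in the following order. Let $(u,w)$ be
coordinates on $(\PP^1\times\PP^1)\setminus(C_0\cup C_1)$ with
$C_2=\{u=0\}$, such that the first feather is born at the origin.

The first blowup has the charts $(\xi,u)$ and $(x,w)$, where $x=1/\xi=u/w$.
The chart $(\xi,u)$ is the complement of $C_0\cup C_1\cup C_2$. Later
blowups do not affect it, so it is the complement in $V$ of the other $r+1$
feathers.

In the chart $(x,w)$ we have $C_2\setminus C_1=\{x=0\}$. Each of the $a-1$
blowups creating $C_3,\dots,C_t$ replaces the second coordinate $w$ by
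$(w-c)/x$ for some $c\in\C$. We reach a chart $(x,z)$ with
$C_t\setminus C_{t-1}=\{x=0\}$ and $z=f(\xi)+\xi^au$, where $\deg f<a$ and
$f(0)=0$. The next $r$ feathers are born at points $(0,p_i)$, so they are
the divisors $F_i$. After these blowups $(\eta,z)$ is a chart, where
$\eta=x/q(z)$, and $C_t\setminus C_{t-1}=\{\eta=0\}$. The remaining $b$
blowups create $C_{t+1},\dots,C_n$ and the last feather. As before, they
lead to a chart $(\eta,v)$ with $z=g(\eta)+\eta^bv$ and $\deg g<b$. The last
feather is $L_-$, so \eqref{list} holds.

Conversely, given \eqref{dpd}, assume that $p_+=0$ and choose the centers so
that $f=0$ and $g=p_-$. Then $C_i^2\le-2$ for $i\ge2$. The last feather
meets $C_n$, and the others meet $C_t$ at $z=0,p_1,\dots,p_r$. So every
curve on $X$ meets $D$. As $D$ is connected and $(C_0+C_1)^2>0$, it supports
an ample divisor by the Nakai-Moishezon criterion. Thus $X\setminus D$ is
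affine, and by Lemma \ref{dpdframe} it is the given surface.
\end{proof}

\begin{sit}\label{DG}
Let $r=0$. Then $\eta=x$, and a frame exhibits $V$ as the union of $P_+$ and
$P_-$, glued by
\begin{equation}\label{glue}
u=\varphi(x)+x^nv,\qquad
\varphi=x^a\bigl(g(x)-f(1/x)\bigr)\in x\C[x],\quad\deg\varphi<n.
\end{equation}
This is the usual description of the complement of a section of
self-intersection $n$ in a Hirzebruch surface. So the surfaces having a
frame with $r=0$ are the Danilov-Gizatullin surfaces. Moreover
$xv=-\xi^{n-1}\varphi(1/\xi)+\xi^{n-1}u$. Replacing $z$ by $xv$, we see that
{\em $V$ has a frame of type $(n-1,1,1)$ with $g=0$}.
\end{sit}

\subsection{Shifts}

\begin{lem}\label{jet}
Let $s,t$ be variables and $w=\gamma(s)+s^kt$, where $k\ge1$ and
$\gamma\in\C[T]$. Suppose that $1/s'\in1/s+\C[s,w]$ and $w'\in w+s\C[s,w]$.
Then
\[
w'=\gamma_1(s')+s'^kt'\quad\text{with}\quad t'\in t+s\C[s,t]
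\]
for some $\gamma_1\in\C[T]$ with $\deg\gamma_1\le k$ and
$\gamma_1(0)=\gamma(0)$.
\end{lem}

\begin{proof}
Expand in $\C[t][[s]]$. Modulo $s^{k+1}$, neither $s'$ nor $w'-s^kt$
involves $t$, and $s'=s+O(s^2)$ generates $\C[s]/(s^{k+1})$. So
$w'-s^kt\equiv\gamma_1(s')\bmod s^{k+1}$ with $\gamma_1$ as stated. Then
$t'=(w'-\gamma_1(s'))/s'^k$ equals $t+O(s)$. It is a polynomial in $w'$ and
$1/s'$, so it lies in $\C[s^{\pm1},t]$, and hence in $t+s\C[s,t]$.
\end{proof}

\begin{prop}\label{shift}
Given a frame on $V$ and $h\in\C[T]$, there is a frame $(x',z',f',g')$ on
$V$ with the same type and configuration such that
\[
u'=u,\qquad \xi'=\xi+h(u),\qquad z'\in z+x\C[x,z],\qquad g'(0)=g(0).
\]
\end{prop}

We call this operation a {\em shift}, and its dual a {\em backward shift}.
Primes never denote derivatives.

\begin{proof}
Apply Lemma \ref{jet} to $u=-x^af(1/x)+x^az$, with $s'=x'=1/\xi'$ and
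$w'=u$. Since $\gamma_1(0)=0$, we get $u=-x'^af'(1/x')+x'^az'$ with
$\deg f'<a$ and $z'\in z+x\C[x,z]$. It follows that
\[
y'=q(z')\bigl(\xi+h(u)\bigr)\in y+\C[x,z].
\]
Along $F_i$ the functions $x',y',z'$ restrict to $0$, $y+\mathrm{const}$ and
$p_i$. Hence $F_i'=F_i$ for $i=1,\dots,r$.

Since $x=\eta q(z)$, the lemma also applies to $z=g(\eta)+\eta^bv$, with
$s'=\eta'=1/y'$ and $w'=z'$. Absorbing the coefficient of $T^b$ in
$\gamma_1$ into $v'$, we get $z'=g'(\eta')+\eta'^bv'$ with $\deg g'<b$ and
$g'(0)=g(0)$. Along $L_-$ the functions $\eta',v'$ restrict to $0$ and
$v+\mathrm{const}$. Hence $L_-'=L_-$. As $P_+'=P_+$, the list \eqref{list}
is unchanged, so we have a frame.

If $b=1$, then $g'=g$. If $a=1$, then $f'-f=z'-z-uh(u)$ is a constant in
$x\C[x,z]$, so $f'=f$. Thus $\Gamma'=\Gamma$.
\end{proof}

\section{Degree reduction for $\A^1$-fibrations}

\begin{thm}\label{fib}
Let $\pi:V\to\A^1$ be an $\A^1$-fibration. Every frame on $V$ can be
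transformed by shifts and backward shifts into one in which $\pi$ equals $u$
or $v$, up to an automorphism of $\A^1$.
\end{thm}

\begin{proof}
Over a dense open set $B\subseteq\A^1$ we have
$\pi^{-1}(B)\cong B\times\A^1$; see \cite{KM}. Let $\tau$ be the coordinate
on the second factor. In this proof $\deg$ is the degree in $\tau$ on
$K=\C(\pi)(\tau)$. Regular functions on $V$ are polynomials in $\tau$.

Among the frames obtainable from the given one, choose one with $\deg z$
minimal. If $\deg u=0$, then $u\in\C(\pi)$, and so $\C(u)=\C(\pi)$ because
$\C(u)$ is algebraically closed in $K$. As $u$ is surjective and $\pi$ is
regular, $\pi$ is then an affine function of $u$. The same holds for $v$. We
therefore assume that $\deg u,\deg v>0$ and derive a contradiction.

\smallskip
{\em Step 1. Every frame with $\deg u>0$ satisfies}
\begin{equation}\label{degz}
\deg z=\deg u+a\deg\xi>0.
\end{equation}
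If $\deg\xi>0$, then $\xi^au$ has larger degree than $f(\xi)$. If
$\deg\xi\le0<\deg z$, then $z$ has larger degree than $f(\xi)$. In both
cases \eqref{degz} follows from \eqref{rel}. It remains to exclude
$\deg\xi\le0=\deg z$. In that case $\deg\eta\le0$, since otherwise
$\deg z=\deg(\eta^bv)>0$. Now $\xi\eta q(z)=1$ forces $\deg\xi=0$. Then
$\deg u=\deg(z-f(\xi))\le0$, a contradiction.

\smallskip
We have $\pi\in\C[\xi,u]\cap\C[\eta,v]$. Let $j_+$ and $j_-$ be the degrees
of the polynomials $\pi|_{L_+}\in\C[u]$ and $\pi|_{L_-}\in\C[v]$, where
constants have degree $0$.

\smallskip
{\em Step 2. We have $\deg z\le aj_++bj_-$.}

We claim that every monomial $\xi^iu^j$ of $\pi$ satisfies $aj-i\le aj_+$.
Otherwise the minimum $\rho$ of $i/(j-j_+)$ over the monomials with $j>j_+$
satisfies $0<\rho<a$. For general $c$ it corresponds to an edge of the
Newton polygon of $\pi-c$ starting at $u^{j_+}$. By the Newton-Puiseux
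theorem, the curve $\pi=c$ has a branch on which $\xi\to0$ and $u$ grows
like $\xi^{-\rho}$. On this branch $u\to\infty$, while $z=f(\xi)+\xi^au$ is
bounded. This is impossible, because $u$ and $z$ are nonconstant polynomials
in $\tau$ on a general fiber.

Regard $\pi$ as a Laurent polynomial in $x$ over $\C(z)$. By the claim, its
pole at $x=\infty$ has order at most $aj_+$. Dually, its pole at $x=0$ has
order at most $bj_-$. Hence $\deg z=[K:\C(z,\pi)]\le aj_++bj_-$.

By duality we may assume that $j_+\ge j_-$. Then $j_+>0$.

\smallskip
{\em Step 3. Let $\theta=\xi\,\partial/\partial\xi$ act on $\C[\xi,u]$.
There is an integer $\delta<2j_+$ such that $\deg\theta H\le\deg H+\delta$
for all $H\in\C[\xi,u]$.}

The form
\[
\omega=\frac{dx\wedge dz}{x}=-\xi^{a-1}d\xi\wedge du=\eta^{b-1}d\eta\wedge dv
\]
has no zeros or poles on $S$, so its divisor on $V$ is $(a-1)L_++(b-1)L_-$.
Put $\deg(R\,d\pi\wedge d\tau)=\deg R+1$ for $R\in K$. Counting zeros on a
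general fiber gives
\[
\deg\omega=(a-1)j_++(b-1)j_-+1.
\]
By Step 2, $\delta=\deg z-\deg\omega$ is less than $j_++j_-\le2j_+$.
Expanding the Jacobian with respect to $(\pi,\tau)$ shows that
$\deg(dH\wedge du)\le\deg H+\deg u$. Since
$dH\wedge du=-(\theta H)\,\xi^{-a}\omega$, the assertion follows from
\eqref{degz}.

\smallskip
{\em Step 4. Some shift lowers $\deg z$.}

Let $M$ be the largest $\tau$-degree of a term of $\pi\in\C[\xi,u]$. Then
$M\ge j_+\deg u>0$. Let $\mu_0,\dots,\mu_k$ be the terms of degree $M$.
Their $\xi$-exponents $i_0,\dots,i_k$ are distinct, and they lie between $0$
and $[K:\C(u,\pi)]=\deg u$. Up to terms of lower degree,
$\theta^N\pi=\sum_\nu i_\nu^N\mu_\nu$. By Vandermonde's determinant, the
leading coefficients in this sum cannot cancel for all $N=0,\dots,k$. So
$\deg\theta^N\pi=M$ for some $N\le k$, and $N\ge1$ since $\deg\pi=0$. Step 3
gives
\[
j_+\deg u\le M\le N\delta<2kj_+.
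\]
Thus $\deg u<2k$, and two of the exponents $i_\nu$ are consecutive.
Comparing these two terms gives $\deg\xi=m\deg u$ with $m\in\Z$. By
\eqref{degz} we have $1+am>0$, so $m\ge0$.

Now $\sum\mu_\nu=u^{M/\deg u}R(\xi/u^m)$ for a nonzero $R\in\C[T]$. This sum
has degree less than $M$, because $\deg\pi=0$. Hence the leading coefficient
$c\in\C(\pi)$ of $\xi/u^m$ is a root of $R$, and so $c\in\C$. The shift
$\xi'=\xi-cu^m$ keeps $u$ and lowers $\deg\xi$. By \eqref{degz} it lowers
$\deg z$, contrary to our choice of frame.
\end{proof}

\section{Frames of $(-1)$-type}

\subsection{The normal form}

\begin{defi}
A frame is of {\em $(-1)$-type} if $u$ has a simple zero along $L_-$. Since
$u=\eta q(z)\cdot x^{a-1}(z-f(1/x))$, this means that
\begin{equation}\label{minus}
q(g(0))\ne0\qquad\text{and}\qquad\deg\bigl(f-g(0)\bigr)=a-1.
\end{equation}
The frame is {\em normal} if $(f,g)=(p-cT^{a-1},\,p)$ with $p\in\C$ and
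$c\in\C^*$.
\end{defi}

\begin{sit}\label{G}
Suppose that $q(g(0))\ne0$. Then $x$ is a local parameter along $L_-$, and
the congruence $x\equiv\eta q(g(\eta))\bmod\eta^b$ can be solved for $\eta$.
Hence $z\equiv G(x)\bmod x^b$ in the local ring of $L_-$, for some
$G\in\C[T]$ with $G(0)=g(0)$.
\end{sit}

\begin{prop}\label{normal}
A frame of $(-1)$-type can be made normal, with $p=g(0)$, by one shift.
\end{prop}

\begin{proof}
We compute along $L_-$. By \ref{G}, the function $w=\xi u=x^{a-1}(z-f(1/x))$
is congruent modulo $x^{n-1}$ to a polynomial in $x$, with constant term
$c\ne0$. Therefore $u=xw$ generates $\C[x]/(x^{n-1})$, and
$w\equiv c-uh(u)\bmod x^{n-1}$ for some $h\in\C[T]$. After the shift by $h$
we have $\xi'u\equiv c\bmod x^{n-1}$, and so
\[
z'\equiv f'(\xi')+c\,\xi'^{a-1}\mod x^b.
\]
Along $L_-$ the function $z'$ has the value $p=g(0)$, whereas $\xi'$ has a
pole. Hence $f'+cT^{a-1}$ is the constant $p$. Then $z'\equiv p\bmod x^b$,
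that is, $g'=p$.
\end{proof}

\subsection{Invariance of the configuration}

\begin{prop}\label{inv}
Suppose that $V$ has a frame of type $(a,b,q)$ and a normal frame of type
$(a',b',q')$. Then $r=r'$ and $n=n'$. If $r\ge1$, then also
$\{a,b\}=\{a',b'\}$, and the two configurations agree up to $\Aut(\A^1)$.
\end{prop}

\begin{proof}
We first read these data off the fibration $u$ of a normal frame. Here
\[
w=\xi u=c+x^{a-1}(z-p),\qquad u=xw.
\]
By Lemma \ref{affine} and its dual, $q(p)\ne0$, and $w$ restricts to a
nonzero constant on each of $F_1,\dots,F_r,L_-$. So $u^{-1}(0)$ is reduced.
For a component $E$ of this fiber, let $n_E$ be the largest order along $E$
of a function $w-\sigma$ with $\sigma\in\C[u^{\pm1}]$. An element $\sigma_E$
attaining it is unique modulo $u^{n_E}\C[u]$. We claim that
\[
\begin{array}{c|ccc}
E&F_0&F_i\ \ (1\le i\le r)&L_-\\ \hline
n_E&1&a&n-1\\
\sigma_E&0&c+c^{1-a}(p_i-p)u^{a-1}&c
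\end{array}
\]
It suffices to see that in each column $(w-\sigma_E)/u^{n_E}$ is regular and
nonconstant along $E$. The three quotients are
\[
\xi,\qquad
\frac{z-p_i}{xw^a}+(p_i-p)\frac{w^{1-a}-c^{1-a}}{u},\qquad
\frac{v}{q(z)^bw^{n-1}}.
\]
The first and the last are as required. On $F_i$, the first summand of the
middle one is a nonzero multiple of $y$. The second summand is zero if
$a=1$. If $a\ge2$ it is constant on $F_i$, because
$(w-c)/u=x^{a-2}(z-p)/w$ is. This proves the claim.

The components with $n_E=a$ are $F_1,\dots,F_r$, together with $F_0$ if
$a=1$ and $L_-$ if $b=1$. By the table, the coefficients of $u^{a-1}$ in
their $\sigma_E$ form the image of $\Gamma$ under an automorphism of $\A^1$.

Now consider the two given frames. By Theorem \ref{fib}, after shifting the
first in both directions and possibly dualizing it, $u'$ is an affine
function of $u$. Comparing reducible fibers gives $u'=\lambda u$ with
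$\lambda\in\C^*$, and $r=r'$. The fiber $u^{-1}(0)$ is then reduced, so by
Proposition \ref{normal} we may assume that the first frame is normal too.
Since $\C[u^{\pm1}][w]=\C[u^{\pm1}][w']$, we have
\[
w'=\kappa u^ew+h,\qquad\kappa\in\C^*,\quad e\in\Z,\quad h\in\C[u^{\pm1}].
\]
Thus $n'_E=n_E+e$ for all $E$. Both ordered lists $(1,a,\dots,a,n-1)$ begin
with $1$, so $e=0$ and $n=n'$, and $a=a'$ if $r\ge1$. Finally
$\sigma'_E\equiv\kappa\sigma_E+h\bmod u^{n_E}$, and the coefficients of
$u^{a-1}$ give the last assertion.
\end{proof}

\section{Shifting a frame into $(-1)$-type}

\subsection{Translations}
Only shifts with constant $h$ are needed to reach $(-1)$-type. We call the
shift $\xi'=\xi+\lambda$, $\lambda\in\C$, a {\em translation}, and write
$f_\lambda,g_\lambda$ for the new polynomials. For $b\ge2$ put
\[
Q=q\cdot\Bigl(\frac{d}{dz}\Bigr)^{b-2}\bigl(q^{b-1}\bigr).
\]
If $r\ge1$, then $Q\ne0$, since $r(b-1)>b-2$.

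\begin{lem}\label{move}
\begin{enumerate}[\rm(a)]
\item If $f$ is nonconstant, then so is $f_\lambda$, and $f_\lambda(0)$ is a
nonconstant polynomial in $\lambda$.
\item If $b\ge2$ and $f$ is not the constant $g(0)$, then $g_\lambda$ is
nonconstant for general $\lambda$.
\item If $b\ge2$, $f$ is nonconstant and $Q(g(0))\ne0$, then
$\deg g_\lambda=b-1$ for general $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $p=g(0)$ and $f=\sum_{i=0}^d\alpha_iT^i$, where $d<a$, and
$\alpha_d\ne0$ if $d\ge1$. Since $\xi=\xi'(1-\lambda x')$, we have
\[
\xi'^au=\frac{z-f(\xi)}{(1-\lambda x')^a}
=\frac{z}{(1-\lambda x')^a}-\sum_{j\ge-d}c_jx'^j,
\]
where the binomial series gives
\[
c_j=\sum_{i+j\ge0}\alpha_i\binom{a+j-1}{i+j}\lambda^{i+j}.
\]
If $d\ge1$, then $c_j$ has degree exactly $d+j$ in $\lambda$. As
$z'=f_\lambda(\xi')+\xi'^au$ is congruent to $z$ modulo $x$, we obtain
\[
f_\lambda=\sum_{j\le0}c_jT^{-j},\qquad
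z'=\frac{z}{(1-\lambda x')^a}-\sum_{j\ge1}c_jx'^j.
\]
The first formula proves (a).

If $q(p)=0$, then (b) follows from Lemma \ref{affine}, because
$g_\lambda(0)=p$. So let $q(p)\ne0$. In the second formula substitute
$z\equiv G(x)$ from \ref{G} and $x=x'/(1-\lambda x')$. Along $L_-$ this
gives
\begin{equation}\label{gamma}
z'\equiv p+\sum_{j=1}^{b-1}\gamma_jx'^j\mod x'^b,
\end{equation}
where $\gamma_j+c_j$ is a polynomial in $\lambda$ of degree at most $j$. If
$d\ge1$, it follows that $\deg_\lambda\gamma_j=d+j$. If $d=0$, the
coefficient of $\lambda$ in $\gamma_1$ is $a(p-\alpha_0)$. Under the
hypothesis of (b) we thus have $\gamma_1\ne0$ for general $\lambda$. Then
$z'-p$ has a simple zero along $L_-$, which proves (b).

For (c), insert $z'\equiv g_\lambda(\eta')$ and $x'=\eta'q(z')$ into
\eqref{gamma}. We see that $g_\lambda$ solves
\[
Z\equiv p+\sum_{j=1}^{b-1}\gamma_j\bigl(Tq(Z)\bigr)^j\mod T^b.
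\]
This equation determines the coefficients of $Z$ recursively as polynomials
in the $\gamma_j$. In particular the coefficients of $g_\lambda$ are
polynomials in $\lambda$. The rescaled polynomial $g_\lambda(T/\gamma_1)$
solves the same equation with $\gamma_j/\gamma_1^j$ in place of $\gamma_j$.
For $j\ge2$ these ratios tend to $0$ as $\lambda\to\infty$, since
$d+j<j(d+1)$. Hence $g_\lambda(T/\gamma_1)$ tends to the solution of
\[
Z\equiv p+Tq(Z)\mod T^b.
\]
By the Lagrange inversion formula this solution is
\[
Z=p+\sum_{k=1}^{b-1}\frac{T^k}{k!}\Bigl(\frac{d}{dp}\Bigr)^{k-1}q(p)^k.
\]
Its coefficient of $T^{b-1}$ is nonzero, because $Q(p)\ne0$. So the
coefficient of $T^{b-1}$ in $g_\lambda$ is a nonzero polynomial in
$\lambda$.
\end{proof}

\subsection{A common frame}

\begin{thm}\label{common}
Let $V$ have a frame of type $(a,b,q)$ with polynomials $(f,g)$. Assume that
$a\ge2$, and that $r\ge1$ or $b=1$. Then for general $p\in\C$ the surface
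$V$ has a frame of the same type with polynomials
\[
(p,\ p-T^{b-1})\quad\text{if }b\ge2,\qquad\qquad(p,\ g)\quad\text{if }b=1.
\]
In particular, the isomorphism class of $V$ depends only on $(a,b,q)$ and,
if $b=1$, on the constant $g$.
\end{thm}

\begin{proof}
All translations below are general, and (a), (b), (c) refer to Lemma
\ref{move}. If $f$ is constant, then $g\ne f$ by Lemma \ref{affine}, and a
backward translation makes $f$ nonconstant by the dual of (b). So assume
that $f$ is nonconstant.

If $b\ge2$, a translation makes both $f$ and $g$ nonconstant, by (a) and
(b). By their duals, a backward translation then achieves $Q(g(0))\ne0$ and
keeps $f$ nonconstant.

For any $b$, we now translate once more. By (a) we can give $f(0)$ any
general value $p$. Then $q(p)\ne0$ and $\deg(g-p)=b-1$. The latter follows
from (c) if $b\ge2$, and it says that $p\ne g$ if $b=1$. By \eqref{minus}
the dual frame is of $(-1)$-type. By Proposition \ref{normal}, a backward
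shift produces the polynomials $(p,\,p-cT^{b-1})$ with $c\ne0$.

If $b\ge2$, rescaling $x$ makes $c=1$. If $b=1$, none of the shifts has
changed $g$.
\end{proof}

\section{Applications}

\subsection{Main theorem and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(a)} and {\rm(b)}]
Dualizing a frame exchanges $a$ and $b$, so we may always assume that
$a\ge b$. Then $a\ge2$.

Let $r=0$. By \ref{DG} and Theorem \ref{common}, all surfaces having a frame
with $r=0$ and a given $n\ge3$ are isomorphic. With Lemmas \ref{dpdframe}
and \ref{specframe}, this gives (a) and the `if' part of (b).

Let $r\ge1$. A special surface has a frame by Lemma \ref{specframe}. Choose
a pair \eqref{dpd} with the same $a,b,q$, and with $p_-=g$ if $b=1$; Lemma
\ref{affine} allows this. By Lemma \ref{dpdframe} and Theorem \ref{common}
the two surfaces are isomorphic. Together with Lemma \ref{specframe} this
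proves (a). For the `if' part of (b), change the coordinate $z$ so that the
two integral parts are equal. If $b\ge2$, then $q=q'$. If $b=1$, any point
of the integral part can serve as $p_-$ in \eqref{dpd}, so we may assume
that $q=q'$ and $p_-=p_-'$. In both cases Theorem \ref{common} gives
$V\cong V'$.

Conversely, let $V\cong V'$. Apply Theorem \ref{common} to $V'$, after using
\ref{DG} if $r'=0$. The dual of the resulting frame is normal. It has the
numbers $r',n'$, and if $r'\ge1$ it also has the pair $\{a',b'\}$ and the
configuration $\lfloor-D'_+-D'_-\rfloor$. Proposition \ref{inv} now gives
the `only if' part.
\end{proof}

\begin{sit}\label{known}
The remaining statements use the following earlier results on a smooth
non-toric affine $\C^*$-surface $V$.
\begin{enumerate}[(i)]
\item If $V$ is not Gizatullin, it has one $\C^*$-action up to equivalence
and at most one conjugacy class of $\A^1$-fibrations over $\A^1$
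(\cite{Gi,Be}; see also \cite[Theorem 3.3]{FlZa3}).
\item If $V$ is Gizatullin, then $V=\Spec\C[z][D_+,D_-]$ equivariantly, and
each of $D_\pm$ is non-integral at no more than one point
\cite[\S3 and Theorem 4.5]{FlZa2}.
\item Two pairs define equivalent actions if and only if they agree up to
$\Aut(\A^1)$, interchange of $D_+$ and $D_-$, and addition of $(E,-E)$ with
$E$ integral \cite[Theorem 4.3]{FlZa1}.
\item Let $m,l$ be the denominators of $D_+(p),D_-(p)$. Smoothness over $p$
means that $(D_++D_-)(p)$ is $0$ or $-1/(ml)$. There is a fixed point over
$p$ only in the second case, and its weights are $m,-l$
\cite[\S4, in particular Theorem 4.15]{FlZa1}.
\end{enumerate}
A pair supported at one point defines a toric surface. So by (ii)--(iv), a
non-toric smooth Gizatullin $\C^*$-surface is of exactly one of three kinds:
\begin{enumerate}[(A)]
\item it is given by a pair \eqref{dpd};
\item $D_\pm$ are both integral, or both are non-integral at a point $p$
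with $(D_++D_-)(p)=0$;
\item $D_\pm$ are both non-integral at a point $p$ with $(D_++D_-)(p)<0$.
\end{enumerate}
Kind (C) is class (4) of Theorem \ref{class}. The last result we quote is a
special case of \cite[Theorem 0.2]{FKZ1}.
\begin{enumerate}
\item[(v)] In cases (B) and (C) the $\C^*$-action is unique up to
equivalence. In case (B) there are at most two conjugacy classes of
$\A^1$-fibrations over $\A^1$.
\end{enumerate}
\end{sit}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(c)}]
By \eqref{list}, a special surface has $\Pic(V)\cong\Z^{r+1}$, so it is not
toric. By (a) it has an action of kind (A). An action of kind (B) or (C)
would not be equivalent to that one, contrary to \ref{known}(v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Assume that $a\ge b$, and fix the configuration $\Gamma$ of a frame on $V$.
By Theorem \ref{main} and \ref{known}(iii), the classes of $\C^*$-actions on
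$V$ correspond bijectively to the divisors
\[
\Delta=-D_+-D_-=\frac1a[p_+]+\frac1b[p_-]+\sum_{i=1}^r[p_i]
\quad\text{with}\quad\lfloor\Delta\rfloor=\Gamma,
\]
modulo the stabilizer of $\Gamma$ in $\Aut(\A^1)$. This group is finite if
$|\Gamma|\ge2$, and it is $\C^*$ if $|\Gamma|=1$. If $b=1$, then
$|\Gamma|=r+1\ge2$ and only $p_+$ varies, which gives one parameter. If
$b\ge2$, then $|\Gamma|=r$ and both $p_\pm$ vary. This gives one parameter
for $r=1$ and two for $r\ge2$.

To a pair \eqref{dpd} attach the fibration $u=x^a(z-p_+)$. Its zero fiber is
\begin{equation}\label{fiber}
F_0+a(F_1+\dots+F_r+L_-).
\end{equation}
As $a\ge2$, the ring $\C[\xi,u]$ consists of the functions that are regular
off the multiple components. A conjugation between two such fibrations
therefore has the form $u'=\lambda u$, $\xi'=\mu\xi+h(u)$. On the multiple
components $\xi$ has a pole, so there $z'-p'_+=\xi'^au'$ equals
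$\lambda\mu^a(z-p_+)$. Hence the conjugacy class of $u$ determines the set
$\{p_+,p_-,p_1,\dots,p_r\}$ up to $\Aut(\A^1)$. This set supports only
finitely many divisors $\Delta$. So each class of fibrations arises from
only finitely many classes of actions.
\end{proof}

\subsection{Surfaces with a third $\A^1$-fibration}

\begin{prop}\label{three}
A surface of class {\rm(4)} has at least three conjugacy classes of
$\A^1$-fibrations over $\A^1$.
\end{prop}

\begin{proof}
By \ref{known} we may assume that
\[
D_+=-\frac em[0],\qquad D_-=\frac kl[0]-\div q,\qquad el-km=1,\quad2\le m<l,
\]
where $q$ has simple roots $p_1,\dots,p_r$, $r\ge1$, and now $q(0)=1$. Put
$y=q(z)/x$ and
\[
s=z^ex^m,\quad t=z^{-k}x^{-l},\qquad
\sigma=sq^{-m}=z^ey^{-m},\quad w=tq^l=z^{-k}y^l.
\]
Then $z=s^lt^m$ and $x=s^{-k}t^{-e}$. Where $z\ne0$, the surface $V$ agrees
with $\{xy=q(z)\}$. Where $q\ne0$, it agrees with $\Spec\C[s,t]$ and with
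$\Spec\C[\sigma,w]$. So its prime divisors are those of $\Spec\C[s,t]$
together with the $F_i=\{x=0,\,z=p_i\}$. They are also those of
$\Spec\C[\sigma,w]$ together with the $G_i=\{y=0,\,z=p_i\}$. As in
\ref{basic}, $s$ and $w$ are $\A^1$-fibrations. Let $E$ be the line $s=0$ of
the first plane, which is the line $\sigma=0$ of the second.

Denote by a tilde the automorphism of $\C(s,t)$ with $\tilde s=s$ and
$\tilde t=t+1/s$. With $\varepsilon=1/(st)=z^{k-e}x^{l-m}$ we have
$\tilde z=z(1+\varepsilon)^m$ and $\tilde x=x(1+\varepsilon)^{-e}$. So
$\tilde x,\tilde y,\tilde z$ restrict on $F_i$ to $0$, $y+\mathrm{const}$
and $p_i$, whence $\tilde F_i=F_i$. The automorphism also preserves
$\C[s^{\pm1},t]$, so it permutes the prime divisors of $V$ other than $E$.
These are therefore the prime divisors of
$\Spec\C[\tilde\sigma^{\pm1},\tilde w]$ together with the $\tilde G_i$. Put
\[
w_1=\tilde w-\frac1{\tilde\sigma}
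=\frac{(1+st)q(\tilde z)^l-q(\tilde z)^m}{s},
\qquad\text{where}\quad\tilde z=s^{l-m}(1+st)^m.
\]
On $E$ the functions $\tilde\sigma,w_1$ restrict to $0$ and
$t+\mathrm{const}$. Hence the prime divisors of $V$ are those of
$\Spec\C[\tilde\sigma,w_1]$ together with the $\tilde G_i$. Along
$\tilde G_i$ the functions $\tilde w$ and $1/\tilde\sigma$ vanish to orders
$l$ and $m$, so $w_1$ vanishes to order $m$. Thus $w_1$ is a third
$\A^1$-fibration.

For each of the three fibrations, the functions regular off the multiple
fiber components form a polynomial ring. So, up to a constant, there is a
unique rational $2$-form whose divisor is supported on these components. The
forms are
\[
ds\wedge dt=\pm\frac{st}{z}\,\omega,\qquad
d\sigma\wedge dw=\pm\frac{\sigma w}{z}\,\omega,\qquad
d\tilde\sigma\wedge dw_1=d\tilde\sigma\wedge d\tilde w,
\]
where $\omega=dx\wedge dz/x$. The multiplicity of these components and the
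order of the form along them are conjugacy invariants. For $s$, $w$ and
$w_1$ they are $(m,m-l)$, $(l,l-m)$ and $(m,l-m)$, which are distinct.
\end{proof}

\begin{rem}
The simplest example is $(D_+,D_-)=(-\frac12[0],\,\frac13[0]-[1])$. It
contradicts the last assertion of \cite[Theorem 1.0.1]{FKZ}, and also
\cite[Proposition 6.4.1(a)]{FKZ}. The proof of the latter orients the
completion so that its extended divisor is rigid, and later permits a
reversion, which need not preserve rigidity.
\end{rem}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{class}]
The smooth affine toric surfaces are $\A^2$, $\A^1\times\C^*$ and
$(\C^*)^2$. The first two have $\C^*$-actions with different fixed point
sets. On the third, all $\C^*$-actions are conjugate under
$\mathrm{GL}_2(\Z)$. Each has at most one class of $\A^1$-fibrations over
$\A^1$. For $\A^2$ this is \cite{Re}, and for the others it holds because
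every morphism $\A^1\to\C^*$ is constant.

Non-toric surfaces that are not Gizatullin, or are of kind (B) or (C), are
covered by \ref{known}(i),(v) and Proposition \ref{three}. Those of kind (A)
with $r\ge1$ are covered by Theorem \ref{families}.

There remain the Danilov-Gizatullin surfaces of index $n\ge3$. By Theorem
\ref{main} and \ref{known}(iii), the classes of $\C^*$-actions on such a
surface correspond to the unordered pairs $\{a,b\}$ with $a+b=n$. There is
more than one exactly when $n\ge4$. By \eqref{fiber}, the values
$a=1,\dots,n-1$ give $n-1$ non-conjugate fibrations, hence more than two
when $n\ge4$.

Let finally $n=3$. By Theorem \ref{fib}, every fibration is conjugate to the
function $u$ of a frame. The pair $(V,u)$ is determined by the polynomial
$\varphi=c_1x+c_2x^2$ in \eqref{glue}, and $\varphi\ne0$ by Lemma
\ref{affine}. If $c_1\ne0$, the frame is of $(-1)$-type, and by Proposition
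\ref{normal} we may assume that $c_2=0$. Rescaling $u$ and $v$ leaves only
$\varphi=x$ and $\varphi=x^2$. So there are exactly two classes.
\end{proof}

\end{document}
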